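\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\ve}{\mathbb{V}}
\newcommand{\el}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{T}_2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
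\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}

\title[Penalised nematic liquid crystals with multiplicative noise]{A short existence proof for the penalised nematic liquid crystals driven by multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brze\'zniak, Hausenblas and Razafimandimby proved that the stochastic penalised Ericksen--Leslie system has a global weak martingale solution in two and three dimensions. We give a short proof of this theorem under the same hypotheses. On the class of processes obeying the a priori estimates, the defect in the equation is a uniform mean square limit of continuous functions of finitely many real variables. Hence it vanishes for every limit in law of the Galerkin approximations. No compact embedding of time-dependent functions, Skorokhod representation or identification of a limit martingale is needed. The same setting gives short proofs of pathwise uniqueness in 2D and, under a necessary boundary condition on the noise, of the existence of a maximal strong solution, which is global in 2D.
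\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules which, near each point, have a preferred direction. In the continuum theory of Ericksen \cite{Ericksen} and Leslie \cite{Leslie} its state consists of a velocity $\bv$ and a unit vector field $\bn$, the director. Lin and Liu \cite{LinLiu} studied a simplified model in which the constraint $|\bn|=1$ is replaced by a penalty $f(\bn)$, typically $f(\bn)=\eps^{-2}(|\bn|^2-1)\bn$. With a random force acting on the fluid and a fluctuating field acting on the director, the model becomes
\begin{align}
d\bv+\big[(\bv\cdot\nabla)\bv-\Delta\bv+\nabla p\big]dt&=-\nabla\cdot(\nabla\bn\odot\nabla\bn)\,dt+S(\bv)\,dW_1,\qquad \nabla\cdot\bv=0,\label{eq-v}\\
d\bn+(\bv\cdot\nabla)\bn\,dt&=\big[\Delta\bn-f(\bn)\big]dt+(\bn\times h)\circ dW_2,\\
\bv=0,\quad \partial_\nu\bn&=0\ \text{ on }\partial\MO,\qquad (\bv,\bn)(0)=(\bv_0,\bn_0).\label{eq-bc}
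\end{align}
Here $\MO\subset\R^d$, $d\in\{2,3\}$, is a bounded smooth domain, $\bv$ is $\R^d$-valued, $\bn$ and $h$ are $\R^3$-valued, and $[\nabla\bn\odot\nabla\bn]_{ij}=\partial_i\bn\cdot\partial_j\bn$. The process $W_1$ is a cylindrical Wiener process on a separable Hilbert space $\rK_1$, $W_2$ is an independent real Brownian motion, and $\circ$ denotes the Stratonovich differential.

This system was analysed by Brze\'zniak, Hausenblas and Razafimandimby \cite{BHR}; see also the journal versions \cite{BHR19,BHR21}. Their main existence theorem, \cite[Theorem 3.2]{BHR}, provides a global weak martingale solution for all data of finite energy. Its proof estimates the Ginzburg--Landau energy and fractional time derivatives of the Galerkin approximations, applies compact embeddings and Skorokhod's representation theorem, and then identifies the limit of each nonlinear term and each stochastic integral.

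Variational methods have since shortened the estimates. R\"ockner, Shang and Zhang \cite[Example 4.5]{RSZ} and Del Sarto, Moneyron, Theewis and Z\"ochling \cite{DMTZ} use the coercivity of the model in the norm of $L^2\times H^1$, and we borrow this observation. Both works apply it for $d=2$ and leave the construction of solutions to a general theorem. In \cite{RSZ} that theorem rests on two tightness arguments, a Skorokhod representation and pseudo-monotonicity, while \cite{DMTZ} uses the critical variational theory. The general methods which cover three-dimensional fluids, such as those of \cite{FG,GRZ}, use compactness in spaces of vector-valued functions of time and identify a limit martingale through its quadratic variation.

The results of this paper are the following.
\begin{enumerate}[(i)]
\item We prove the existence theorem of \cite{BHR} for $d=2,3$, with no additional hypothesis (Theorem \ref{thm-main}). Each Fourier coefficient of the drift and of the noise is a continuous function on the energy space. Therefore the defect in each scalar equation can be approximated by finite Riemann sums, uniformly over \emph{all} processes which satisfy the a priori bounds (Proposition \ref{prop-defect}). This one estimate treats all nonlinear terms and both stochastic integrals together. After it, only tightness of real-valued processes and Fatou's lemma are required.

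\item We prove pathwise uniqueness for $d=2$ (Theorem \ref{thm-uniq}). Here the idea, Schmalfu\ss's exponential weight \cite{Schmalfuss}, is the same as in \cite{BHR}.

\item We recover the maximal strong solution of \cite[Section 4]{BHR} and its global existence for $d=2$ (Theorem \ref{thm-strong}). The semigroup estimate of Fujita and Kato \cite{FK} and a radial truncation, as in \cite{WuFeng}, replace the abstract theory of \cite[Section 5]{BHR}. The higher moment condition on the data is removed. We add the hypothesis $\partial_\nu h=0$, also made in \cite{WuFeng}; Remark \ref{rem-h} shows that the statement is false without it.
\end{enumerate}
We do not revisit the abstract theory or the maximum principle of \cite{BHR}.

The ingredients of (i) have a long history. Combining convergence of Fourier coefficients with an energy bound on the high modes is Hopf's method \cite{Hopf}. Approximating stochastic integrals by continuous functionals goes back to Skorokhod \cite{Skorokhod} and, for fluids, to Bensoussan \cite{Bensoussan}. Kurtz \cite{Kurtz} treats a stochastic equation as a constraint on a joint law. Closest in spirit are the elementary existence proofs for finite-dimensional equations of Hofmanov\'a and Seidler \cite{HofSei} and of Ondrej\'at and Seidler \cite{OndSei}. Our contribution is to carry out the truncation in space, in time and in the noise in a single uniform estimate, so that convergence of the approximations in a space of vector-valued functions never has to be proved.

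Section \ref{sec-spaces} contains the notation and two lemmata. Section \ref{sec-weak} deals with weak martingale solutions; the proof of the main theorem ends in Subsection \ref{ssec-limit}. Section \ref{sec-strong} deals with strong solutions.

\section{Functional spaces and preparatory lemmata}\label{sec-spaces}

We write $\el^p$, $\W^{k,p}$ and $\h^k=\W^{k,2}$ for spaces of vector fields on $\MO$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $\el^2$. Let $\h$ and $\ve$ be the closures of the smooth, compactly supported, divergence free fields in $\el^2$ and $\h^1$, respectively. Let $\rA$ be the Stokes operator, and let $\rA_1=-\Delta$ with $D(\rA_1)=\{\bn\in\h^2:\partial_\nu\bn=0\}$. The symbol $\HS$ denotes Hilbert--Schmidt operators. The following hypotheses, which are those of \cite[Theorem 3.2]{BHR}, are in force throughout.

\begin{assum}\label{ass}
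\begin{enumerate}[(a)]
\item $f(\bn)=\tilde f(|\bn|^2)\bn$, where $\tilde f$ is a polynomial of degree $N\ge1$ with positive leading coefficient, and $N=1$ if $d=3$.
\item $h\in\W^{1,3}\cap\el^\infty$.
\item $S:\h\to\HS(\rK_1,\h)$ is Lipschitz.
\end{enumerate}
\end{assum}

The energy space is $H=\h\times\h^1$, with scalar product $(\cdot,\cdot)$ and norm
\[
|y|^2=\|\bv\|^2+\|\bn\|^2+\|\nabla\bn\|^2,\qquad y=(\bv,\bn).
\]
It has an orthonormal basis $(e_k)$ of eigenvectors of $\bA=\operatorname{diag}(\rA,I+\rA_1)$, with eigenvalues $0<\lambda_k\nearrow\infty$. We put $y^k=(y,e_k)$ and denote by $\pi_m$ the projection onto the span of $e_1,\dots,e_m$. For $s\in\R$ let
\[
H_s=D(\rA^{s/2})\times D\big((I+\rA_1)^{(s+1)/2}\big),\qquad |y|_s^2=\sum_k\lambda_k^s\,(y^k)^2 .
\]
Thus $H_0=H$, $H_1=\ve\times D(\rA_1)$ and $H_{-1}=\ve^*\times\el^2$. The scalar product of $H$ extends to the duality
\[
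\big((\mathbf a,\mathbf g),(\bu,\psi)\big)=\langle\mathbf a,\bu\rangle+\langle\mathbf g,\psi-\Delta\psi\rangle
\]
between $H_{-1}$ and $H_1$. By elliptic regularity the $e_k$ are smooth on $\overline\MO$, and $H_s\subset\h^s\times\h^{s+1}$ continuously for $s=1,2$.

Put $G\bn=\bn\times h$, $\rK=\rK_1\times\R$ and $W=(W_1,W_2)$. Summing over repeated spatial indices, we define
\begin{equation}\label{def-B}
\big(\bB(y_1,y_2),(\bu,\psi)\big)=-\int_\MO\big(\bv_1^j\bv_2^i+\partial_i\bn_1\cdot\partial_j\bn_2\big)\partial_j\bu^i\,dx+\int_\MO(\bv_1\cdot\nabla\bn_2)\cdot(\psi-\Delta\psi)\,dx
\end{equation}
and
\[
\bL(y)=\big(0,\,f(\bn)-\bn-\tfrac12G^2\bn\big),\quad \bF(y)=\bB(y,y)+\bL(y),\quad \bG(y)(k_1,k_2)=\big(S(\bv)k_1,\,k_2G\bn\big).
\]
In It\^o form, the problem \eqref{eq-v}--\eqref{eq-bc} reads
\begin{equation}\label{SEE}
y(t)=y_0-\int_0^t\big[\bA y+\bF(y)\big]ds+\int_0^t\bG(y)\,dW .
\end{equation}

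The first lemma contains everything that Section \ref{sec-weak} uses about the model.

\begin{lem}\label{lem-structure}
The map $\bG:H\to\HS(\rK,H)$ is Lipschitz, and for $y,y_1,y_2\in H_1$,
\begin{align}
|\bB(y_1,y_2)|_{-1}&\le C\big(|y_1|\,|y_2|\big)^{1-d/4}\big(|y_1|_1|y_2|_1\big)^{d/4},\label{B-1}\\
|(\bB(y_1,y_2),e_k)|&\le C_k|y_1|\,|y_2|,\label{B-k}\\
|\bL(y_1)-\bL(y_2)|_{-1}&\le C(1+|y_1|+|y_2|)^{2N}|y_1-y_2|,\label{L-1}\\
(\bF(y),y)&\ge-C|y|^2 .\label{coercive}
\end{align}
The estimates \eqref{B-k} and \eqref{L-1} hold for all $y_1,y_2\in H$.
\end{lem}

\begin{proof}
Since $\|\nabla G\bn\|\le\|h\|_{\el^\infty}\|\nabla\bn\|+\|\nabla h\|_{\el^3}\|\bn\|_{\el^6}$, the operator $G$ is bounded on $\h^1$. Hence $\bG$ is Lipschitz.

Let $U_i=(\bv_i,\nabla\bn_i)$. The integrands in \eqref{def-B} are bounded by $C|U_1||U_2|(|\nabla\bu|+|\psi-\Delta\psi|)$. H\"older's inequality with exponents $(2,2,\infty)$ gives \eqref{B-k}. The exponents $(4,4,2)$ and the inequality $\|U\|_{\el^4}\le C\|U\|^{1-d/4}\|U\|_{\h^1}^{d/4}$ give \eqref{B-1}. The estimate \eqref{L-1} follows from $|f(a)-f(b)|\le C(1+|a|+|b|)^{2N}|a-b|$ and $\h^1\subset\el^{4N+2}$.

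The field $\bv\in\ve$ is orthogonal to the gradients of $|\bv|^2$, $|\bn|^2$ and $|\nabla\bn|^2$, and
\[
-\int_\MO(\bv\cdot\nabla\bn)\cdot\Delta\bn\,dx=\int_\MO(\partial_i\bn\cdot\partial_j\bn)\,\partial_j\bv^i\,dx+\frac12\int_\MO\bv\cdot\nabla|\nabla\bn|^2dx .
\]
Hence $(\bB(y,y),y)=0$. The symmetric matrix $f'(a)$ has the eigenvalues $\tilde f(r)$ and $\tilde f(r)+2r\tilde f'(r)$, where $r=|a|^2$. Both are bounded below on $[0,\infty)$. Since $\bn\in\h^2\subset\el^\infty$ and $\partial_\nu\bn=0$,
\[
\langle f(\bn),\bn-\Delta\bn\rangle=\int_\MO\Big(\tilde f(|\bn|^2)|\bn|^2+f'(\bn)\partial_j\bn\cdot\partial_j\bn\Big)dx\ge-C\|\bn\|_{\h^1}^2 .
\]
The other terms of $\bL$ are bounded linear operators on $H$, and \eqref{coercive} follows.
\end{proof}

The second lemma is a familiar stochastic form of Gronwall's inequality. Here and below, $M$ denotes a continuous local martingale starting from $0$.

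\begin{lem}\label{lem-Gronwall}
Let $\sigma$ be a bounded stopping time and $X\ge0$ an It\^o process on $[0,\sigma]$ with $\E X(0)<\infty$. Suppose that
\[
dX+Y\,dt\le gX\,dt+dM,
\]
where $Y,g\ge0$ are progressively measurable with integrable paths. Put $\Phi(t)=\exp(-\int_0^tg\,ds)$. Then, for $R>0$,
\[
\PP\Big(\sup_{t\le\sigma}\Phi X\ge R\Big)\le\frac{\E X(0)}R,\qquad \E\int_0^\sigma\Phi Y\,dt\le\E X(0).
\]
\end{lem}

\begin{proof}
By the product rule, $\Phi(t)X(t)+\int_0^t\Phi Y\,ds\le X(0)+\int_0^t\Phi\,dM$. The right-hand side, stopped at $\sigma$, is a nonnegative local martingale and hence a supermartingale. The maximal inequality gives the first claim, and taking expectations gives the second.
\end{proof}

\section{Existence and uniqueness of weak martingale solutions}\label{sec-weak}

Fix $T>0$. We use the notion of solution of \cite[Definition 3.1]{BHR}.

\begin{Def}\label{def-weak}
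A \emph{weak martingale solution} consists of a filtered probability space satisfying the usual conditions, a $\rK$-cylindrical Wiener process $W$ on it, and a progressively measurable process $y=(\bv,\bn)$, belonging to $H_1$ for almost all $(t,\omega)$, such that:
\begin{enumerate}
\item almost surely, $y\in C\big([0,T];D(\rA^{-\theta})\times D((I+\rA_1)^{\theta})\big)$ for every $\theta\in(0,\frac12)$;
\item $\E\sup_{t\le T}\big(\|\bv\|+\|\nabla\bn\|\big)+\E\int_0^T\big(\|\nabla\bv\|^2+\|\Delta\bn\|^2\big)dt<\infty$;
\item almost surely, \eqref{SEE} holds in $\ve^*\times\el^2$ for all $t\in[0,T]$. In other words, the two equations hold against all test functions in $\ve$ and $\el^2$, respectively.
\end{enumerate}
\end{Def}

\begin{thm}\label{thm-main}
Let $d\in\{2,3\}$ and let Assumption \ref{ass} hold. For all $\bv_0\in\h$ and $\bn_0\in\h^1$ the problem \eqref{eq-v}--\eqref{eq-bc} has a weak martingale solution. It satisfies $\E\sup_{t\le T}|y(t)|^p<\infty$ for every $p\ge1$.
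\end{thm}

\begin{thm}\label{thm-uniq}
If $d=2$, two weak martingale solutions with the same stochastic basis, Wiener process and initial value are indistinguishable.
\end{thm}

Theorem \ref{thm-main} is proved in Subsections \ref{ssec-Galerkin}--\ref{ssec-limit}, and Theorem \ref{thm-uniq} in Subsection \ref{ssec-uniq}. Besides basic It\^o calculus, the existence proof uses three textbook facts \cite{Billingsley,KS}.
\begin{itemize}
\item \emph{Kolmogorov's criterion.} Continuous real processes with uniformly bounded initial values and $\E|X(t)-X(s)|^4\le c|t-s|^2$ have tight laws on $C([0,T])$.
\item \emph{Prokhorov's theorem.} A tight sequence of laws on a Polish space has a weakly convergent subsequence.
\item \emph{Fatou's lemma for laws.} If $\mu_m\to\mu$ weakly and $\Psi\ge0$ is lower semicontinuous, then $\int\Psi\,d\mu\le\liminf_m\int\Psi\,d\mu_m$.
\end{itemize}

\subsection{Galerkin approximation and a priori estimates}\label{ssec-Galerkin}

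Extending $S$ by zero if necessary, we may assume that $\rK$ has an infinite orthonormal basis $(\zeta_j)_{j\ge1}$. We identify $W$ with the sequence of independent Brownian motions $\beta_j=W\zeta_j$. To treat drift and noise together, we put $\beta_0(t)=t$. For a progressively measurable process $\xi=(\xi_j)_{j\ge0}$ in $L^2(\Omega\times[0,T];\ell^2)$ let
\begin{equation}\label{I}
I_t(\xi)=\sum_{j\ge0}\int_0^t\xi_j\,d\beta_j,\qquad\text{so that}\qquad \E|I_t(\xi)|^2\le(1+T)\,\E\int_0^T\|\xi\|_{\ell^2}^2\,ds .
\end{equation}
Define $\phi_k=(\phi_{kj})_{j\ge0}$ by
\[
\phi_{k0}(x)=-\lambda_kx^k-(\bF(x),e_k),\qquad \phi_{kj}(x)=(\bG(x)\zeta_j,e_k),\quad j\ge1 .
\]
By Lemma \ref{lem-structure}, $\phi_k$ maps the whole of $H$ into $\ell^2$, is Lipschitz on bounded sets, and satisfies
\begin{equation}\label{growth}
\|\phi_k(x)\|_{\ell^2}\le C_k(1+|x|)^{2N+1}.
\end{equation}
The $k$-th coordinate of \eqref{SEE} is
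\begin{equation}\label{coord}
y^k(t)=y_0^k+I_t(\phi_k(y)).
\end{equation}
The Galerkin approximation $y_m$ is the $\pi_mH$-valued solution of the equations \eqref{coord} with $k\le m$. As the coefficients are locally Lipschitz, it exists up to an explosion time.

\begin{prop}\label{prop-apriori}
The processes $y_m$ do not explode. There are constants $\kappa_p$, $\kappa_0$ and $c_k$, independent of $m$, such that $y=y_m$ satisfies
\begin{equation}\label{bounds}
\E\sup_{t\le T}|y(t)|^p\le\kappa_p,\qquad \E\int_0^T|y|_1^2\,dt\le\kappa_0,\qquad \E|y^k(t)-y^k(s)|^4\le c_k|t-s|^2
\end{equation}
for all integers $p,k\ge1$ and all $s,t\in[0,T]$.
\end{prop}

\begin{proof}
Let $X=1+|y_m|^2$. It\^o's formula, \eqref{coercive} and the linear growth of $\bG$ give
\begin{equation}\label{energy}
dX+2|y_m|_1^2\,dt\le CX\,dt+dM,\qquad d\langle M\rangle\le CX^2dt .
\end{equation}
Consequently $dX^p+|y_m|_1^2\,dt\le C_pX^p\,dt+pX^{p-1}dM$ for $p\ge1$. Let $\sigma_R$ be the minimum of $T$ and the first time at which $X\ge R$. By Lemma \ref{lem-Gronwall},
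\[
R^p\,\PP\Big(\sup_{t\le\sigma_R}X\ge R\Big)+\E\int_0^{\sigma_R}|y_m|_1^2\,dt\le2e^{C_pT}(1+|y_0|^2)^p .
\]
Since $R$ and $p$ are arbitrary, this excludes explosion and gives the first two bounds. For $k\le m$ the third follows from the first, \eqref{growth} and \eqref{coord}, by the H\"older and Burkholder--Davis--Gundy inequalities. For $k>m$ we have $y_m^k=0$.
\end{proof}

\subsection{Tightness and compactness}

We fix the constants of Proposition \ref{prop-apriori}. Let $\cK$ be the class of pairs $(y,W)$, on any filtered probability space, in which $W$ is a cylindrical Wiener process for the filtration and $y$ is an $H$-valued process with continuous adapted coordinates satisfying \eqref{bounds}. Such a process $y$ is progressively measurable. It is not required to solve any equation. We regard $(y,W)=((y^k)_{k\ge1},(\beta_j)_{j\ge1})$ as a random element of the Polish space
\[
\mathfrak S=C([0,T])^{\mathbb N}\times C([0,T])^{\mathbb N},
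\]
which carries the product topology.

\begin{prop}\label{prop-compact}
A subsequence of $(y_m,W)$ converges in law on $\mathfrak S$ to a pair $(\bar y,\bar W)\in\cK$.
\end{prop}

\begin{proof}
Each coordinate is tight by Kolmogorov's criterion. A product of compact sets is compact, so the joint laws are tight, and a subsequence converges to a law $\mu$. Let $(\bar y,\bar W)$ be the canonical process on $(\mathfrak S,\mu)$.

The three expressions under the expectations in \eqref{bounds} are nonnegative and lower semicontinuous on $\mathfrak S$. Indeed, replacing $y$ by $\pi_ry$ exhibits them as increasing limits of continuous functions. By Fatou's lemma $\bar y$ satisfies \eqref{bounds}. In particular it is $H$-valued outside a null set, on which we set it equal to $0$.

The process $\bar W$ has the law of $W$. For fixed $s$, the past $(y,W)(\cdot\wedge s)$ and the increments $W(\cdot\vee s)-W(s)$ are continuous functions on $\mathfrak S$. They are independent under each approximating law, and hence under $\mu$. Thus $\bar W$ is a Wiener process for the canonical filtration, and therefore for its usual augmentation, which we take as our filtration.
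\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{thm-main}}\label{ssec-limit}

Fix $k\ge1$ and $t\in[0,T]$. The \emph{defect} of a pair $(y,W)\in\cK$ is the random variable
\[
\cD(y,W)=y^k(t)-y_0^k-I_t(\phi_k(y)).
\]

\begin{prop}\label{prop-defect}
There are continuous functions $\cD_r:\mathfrak S\to\R$ and numbers $\eps_r\to0$ such that
\[
\|\cD(y,W)-\cD_r(y,W)\|_{L^2(\Omega)}\le\eps_r\qquad\text{for all }(y,W)\in\cK .
\]
\end{prop}

\begin{proof}
Choose $\delta_r>0$ with $\delta_r\sum_{l\le r}\sqrt{c_l}\le1/r$. Put $t_i=i\delta_r$ and $y^{[r]}(s)=\pi_ry(t_i)$ for $t_i\le s<t_{i+1}$. Using the second bound in \eqref{bounds} for the modes above $r$ and the third for the others, we obtain
\begin{equation}\label{disc}
\E\int_0^T|y-y^{[r]}|^2ds\le\alpha_r:=\frac{\kappa_0}{\lambda_r}+\frac Tr .
\end{equation}
Let $P_r$ be the projection of $\ell^2$ onto the coordinates $0,\dots,r$, let $\xi_r=P_r\phi_k(y^{[r]})$, and set $\cD_r=y^k(t)-y_0^k-I_t(\xi_r)$. This is a continuous function on $\mathfrak S$, because
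\[
I_t(\xi_r)=\sum_{j=0}^r\ \sum_{t_i<t}\phi_{kj}\big(\pi_ry(t_i)\big)\big[\beta_j(t_{i+1}\wedge t)-\beta_j(t_i)\big].
\]
By \eqref{I}, it remains to show that $\E\int_0^T\|\phi_k(y)-\xi_r\|_{\ell^2}^2ds\to0$ uniformly on $\cK$.

Let $\eta>0$. There is $\gamma>0$ such that
\begin{equation}\label{unif}
\|\phi_k(x)-P_r\phi_k(x')\|_{\ell^2}\le\eta\qquad\text{whenever } |x|_1\le1/\eta,\quad |x-x'|\le\gamma,\quad r\ge1/\gamma .
\end{equation}
Otherwise, since balls of $H_1$ are compact in $H$, the inequality would fail along sequences $x_i,x_i'$ with a common limit $x$ in $H$ and $r_i\to\infty$. But then both $\phi_k(x_i)$ and $P_{r_i}\phi_k(x_i')$ tend to $\phi_k(x)$.

By Chebyshev's inequality and \eqref{disc}, the set of $(s,\omega)$ where $|y|_1>1/\eta$ or $|y-y^{[r]}|>\gamma$ has measure at most $\kappa_0\eta^2+\alpha_r/\gamma^2$. By \eqref{growth} and \eqref{bounds}, $\phi_k(y)-\xi_r$ is bounded in $L^4(\Omega\times[0,T];\ell^2)$, uniformly in $r$ and on $\cK$. We use the Cauchy--Schwarz inequality on this set and \eqref{unif} on its complement. For $r\ge1/\gamma$ this gives
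\[
\E\int_0^T\|\phi_k(y)-\xi_r\|_{\ell^2}^2\,ds\le T\eta^2+C\big(\kappa_0\eta^2+\alpha_r/\gamma^2\big)^{1/2}.
\]
The right-hand side does not depend on $(y,W)$. Let $r\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $\cD(y_m,W)=0$ for $m\ge k$. Along the subsequence of Proposition \ref{prop-compact}, Proposition \ref{prop-defect} and Fatou's lemma for $\cD_r^2$ give
\[
\|\cD(\bar y,\bar W)\|_{L^2}\le\eps_r+\|\cD_r(\bar y,\bar W)\|_{L^2}\le\eps_r+\liminf_{m\to\infty}\|\cD_r(y_m,W)\|_{L^2}\le2\eps_r .
\]
Hence $\cD(\bar y,\bar W)=0$. By continuity in $t$, almost surely $(\bar y,\bar W)$ satisfies \eqref{coord} for all $k$ and $t$.

By \eqref{bounds}, \eqref{B-1} and \eqref{L-1}, the paths of $\bA\bar y+\bF(\bar y)$ lie in $L^1(0,T;H_{-1})$. So the two sides of \eqref{SEE} are elements of $H_{-1}$ with the same coordinates, which proves item (3) of Definition \ref{def-weak}. Item (2) and the moment bounds are contained in \eqref{bounds}. Finally, for $s>0$,
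\[
\sup_{t\le T}|\bar y-\pi_r\bar y|_{-s}\le\lambda_r^{-s/2}\sup_{t\le T}|\bar y|\longrightarrow0,
\]
so $\bar y$ is continuous in $H_{-s}$. Taking $s=\min\{2\theta,1-2\theta\}$ gives item (1).
\end{proof}

\begin{Rem}
The proof also covers a map $S$ which is only continuous and of linear growth, as in \cite[Remark 3.3]{BHR}. In the $m$-th Galerkin system replace $S$, by means of a partition of unity, with a locally Lipschitz map at uniform distance at most $1/m$ from it. The bounds \eqref{bounds} use only linear growth, Proposition \ref{prop-defect} uses only continuity and \eqref{growth}, and now $\|\cD(y_m,W)\|_{L^2}\le\sqrt T/m$ for $m\ge k$.
\end{Rem}

\subsection{Pathwise uniqueness}\label{ssec-uniq}

From now on we use It\^o's formula for the square of the norm; see \cite{KR}, or \cite[Theorem 4.2.5]{LR} with localisation. Let $s\in\{0,1\}$ and let $dy=a\,dt+\xi\,dW$ up to a bounded stopping time, with $y(0)\in H_s$. Suppose that $y$, $a$ and $\xi$ are progressively measurable, with square integrable paths in $H_{s+1}$, $H_{s-1}$ and $\HS(\rK,H_s)$, respectively. Then $y$ is continuous in $H_s$ and
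\begin{equation}\label{Ito}
d|y|_s^2=\Big[2(a,\bA^sy)+\|\xi\|_{\HS(\rK,H_s)}^2\Big]dt+dM .
\end{equation}
Let $q=2$ if $d=2$ and $q=6$ if $d=3$, and put $\rho(y)=1+|y|^{4N}+|y|^2|y|_1^q$. Theorem \ref{thm-uniq} is the case $d=2$ of the next result.

\begin{prop}\label{prop-uniq}
Let $y_1,y_2$ be progressively measurable solutions of \eqref{SEE} in $H_{-1}$ up to a bounded stopping time $\sigma$, with the same initial value in $H$. If their paths lie in $L^\infty(0,\sigma;H)\cap L^q(0,\sigma;H_1)$, then almost surely $y_1=y_2$ on $[0,\sigma]$.
\end{prop}

\begin{proof}
By \eqref{B-1} and \eqref{L-1} the drifts have paths in $L^2(0,\sigma;H_{-1})$, so \eqref{Ito} with $s=0$ applies to $z=y_1-y_2$. We have $\bB(y_1,y_1)-\bB(y_2,y_2)=\bB(z,y_1)+\bB(y_2,z)$. The same two estimates and Young's inequality therefore give
\[
|(\bF(y_1)-\bF(y_2),z)|\le|z|_1^2+C\big(\rho(y_1)+\rho(y_2)\big)|z|^2 .
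\]
Since $\bG$ is Lipschitz, $d|z|^2\le C(\rho(y_1)+\rho(y_2))|z|^2dt+dM$. Apply Lemma \ref{lem-Gronwall} to $X=|z|^2$, for which $X(0)=0$.
\end{proof}

\section{Existence and uniqueness of local and global strong solutions}\label{sec-strong}

In this section the stochastic basis and $W$ are given, and $y_0\in L^2(\Omega;H_1)$ is $\mathcal F_0$-measurable.

\begin{assum}\label{ass-strong}
The map $S:\h\to\HS(\rK_1,\ve)$ is Lipschitz, $h\in\h^2$, and $\partial_\nu h=0$ on $\partial\MO$.
\end{assum}

Since $\h^2$ is an algebra, $G$ is then bounded on $D(\rA_1)$, and $\bG:H_1\to\HS(\rK,H_1)$ is Lipschitz.

\begin{Def}
A \emph{local strong solution} is a stopping time $\tau$ together with an adapted continuous $H_1$-valued process $y$ on $[0,\tau)$ with the following property. There are bounded stopping times $\tau_m<\tau$ increasing to $\tau$ such that \eqref{SEE} holds in $H$ on $[0,\tau_m]$ and
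\begin{equation}\label{strong-int}
\E\Big(\sup_{t\le\tau_m}|y|_1^2+\int_0^{\tau_m}|y|_2^2\,dt\Big)<\infty .
\end{equation}
\end{Def}

Variation of constants in each coordinate shows that \eqref{SEE} is equivalent to the mild equation used in \cite{BHR}.

\begin{thm}\label{thm-strong}
Under Assumptions \ref{ass} and \ref{ass-strong} there is a local strong solution $(y,\tau)$ of which every other one is a restriction. Moreover:
\begin{enumerate}
\item for all $R,\eps>0$ there is $t_0>0$ such that $\PP(\tau\ge t_0)\ge1-\eps$ whenever $\E|y_0|_1^2\le R^2$;
\item $\limsup_{t\nearrow\tau}\big(\|\nabla\bv(t)\|+\|\Delta\bn(t)\|\big)=\infty$ almost surely on $\{\tau<\infty\}$;
\item if $d=2$, then $\tau=\infty$ almost surely.
\end{enumerate}
\end{thm}

We first estimate the nonlinearity.

\begin{lem}\label{lem-strong}
The map $\bF:H_1\to H_{-1/2}$ is Lipschitz on bounded sets, and
\begin{align}
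|\bL(y)|\le C(1+|y|)^{2N}|y|_1,\qquad |\bB(y,y)|&\le C|y|_1|y|_{3/2},\label{F-3}\\
|\bB(y,y)|&\le C|y|^{1/2}|y|_1|y|_2^{1/2}\quad\text{if }d=2 .\label{F-2}
\end{align}
\end{lem}

\begin{proof}
Let $U_i=(\bv_i,\nabla\bn_i)$ and $Q=|U_1||U_2|+|\nabla U_1||U_2|+|U_1||\nabla U_2|$. For $(\bu,\psi)$ in the span of the $e_k$, integration by parts in \eqref{def-B} gives
\[
\big|\big(\bB(y_1,y_2),(\bu,\psi)\big)\big|\le C\int_\MO Q\,\big(|\bu|+|\psi|+|\nabla\psi|\big)dx .
\]
From $\h^1\subset\el^6$ and interpolation we have $H_{1/2}\subset\el^3\times\W^{1,3}$ and $H_{3/2}\subset\W^{1,3}\times\W^{2,3}$. Hence
\[
|\bB(y_1,y_2)|_{-1/2}\le C\|Q\|_{L^{3/2}}\le C|y_1|_1|y_2|_1 .
\]
Also $|\bB(y,y)|\le C\|Q\|_{L^2}$. This is at most $C\|U\|_{\el^6}\|U\|_{\W^{1,3}}$, which gives the bound in \eqref{F-3}, and at most $C\|U\|_{\el^4}\|U\|_{\W^{1,4}}$, which gives \eqref{F-2}.

The map $\bL:H_1\to H$ is Lipschitz on bounded sets because $\h^2$ is an algebra. Its bound follows from $\|f(\bn)\|_{\h^1}\le C\|(1+|\bn|)^{2N}\|_{L^3}\|\bn\|_{\W^{1,6}}$ and $\h^1\subset\el^{6N}$.
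\end{proof}

We also need the linear theory. Put
\[
(Z\xi)(t)=e^{-t\bA}y_0+\int_0^te^{-(t-r)\bA}\xi(r)\,dW(r),\qquad (Ja)(t)=\int_0^te^{-(t-r)\bA}a(r)\,dr .
\]
For progressively measurable $\xi$, the standard energy estimate \cite{KR} states that
\begin{equation}\label{Z}
\E\sup_{t\le T}|Z\xi|_1^2+\E\int_0^T|Z\xi|_2^2\,dt\le C\,\E|y_0|_1^2+C\,\E\int_0^T\|\xi\|_{\HS(\rK,H_1)}^2dt,
\end{equation}
with $C$ independent of $T$, and that $Z\xi$ is continuous in $H_1$ when the right-hand side is finite. Moreover,
\begin{equation}\label{J}
\|Ja\|_{C([0,T];H_1)}\le4T^{1/4}\|a\|_{L^\infty(0,T;H_{-1/2})},\qquad \|Ja\|_{L^2(0,T;H_{s+2})}\le\|a\|_{L^2(0,T;H_s)} .
\end{equation}
The first inequality follows from $|e^{-t\bA}x|_1\le t^{-3/4}|x|_{-1/2}$. The second is Young's convolution inequality in each coordinate.

\begin{proof}[Proof of Theorem \ref{thm-strong}]
\emph{Construction.} The map $\bF_m(y)=\bF(\min\{1,m/|y|_1\}\,y)$ is bounded and Lipschitz from $H_1$ to $H_{-1/2}$. By \eqref{Z} and \eqref{J}, the map $y\mapsto Z\bG(y)-J\bF_m(y)$ is a contraction on the adapted elements of $L^2(\Omega;C([0,\delta];H_1))$, where $\delta>0$ depends on $m$ but not on $y_0$. Iterating, we obtain a global solution $\tilde y_m$ of \eqref{SEE} with $\bF_m$ in place of $\bF$. It solves \eqref{SEE} itself, in $H_{-1}$, up to
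\[
\tau_m=m\wedge\inf\{t\ge0:|\tilde y_m(t)|_1\ge m\}.
\]
By Proposition \ref{prop-uniq}, $\tilde y_m=\tilde y_l$ on $[0,\tau_m\wedge\tau_l]$. Hence $\tau_m\le\tau_l$ for $l>m$, with strict inequality if also $l>|y_0|_1$. Put $\tau=\sup_m\tau_m$ and $y=\tilde y_m$ on $[0,\tau_m]$. By construction,
\begin{equation}\label{blow}
\limsup_{t\nearrow\tau}|y(t)|_1=\infty\quad\text{on }\{\tau<\infty\}.
\end{equation}
Any local strong solution $(y',\tau')$ agrees with $y$ on $[0,\tau\wedge\tau')$, again by Proposition \ref{prop-uniq}. Then \eqref{blow} and the continuity of $y'$ force $\tau'\le\tau$.

\emph{Regularity.} On $[0,\tau_m]$ we have $y=Z\bG(\tilde y_m)-Ja$, where $a=1_{[0,\tau_m)}\bF(y)$. In this paragraph square integrability refers to $\Omega\times[0,m]$. The first term is square integrable in $H_2$ by \eqref{Z}. Since $a$ is bounded in $H_{-1/2}$, the term $Ja$ is square integrable in $H_{3/2}$ by \eqref{J}. Then \eqref{F-3} shows that $a$ is square integrable in $H$, and \eqref{J} shows that $Ja$ is square integrable in $H_2$. Thus \eqref{strong-int} holds, and \eqref{SEE} holds in $H$.

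\emph{Proof of (1).} By \eqref{Z} and \eqref{J}, the finite quantity $b_m(t)=\E\sup_{r\le t}|\tilde y_m(r)|_1^2$ satisfies
\[
b_m(t)\le CR^2+Ct\,(1+b_m(t))+C_mt^{1/2}.
\]
So there are $t_m\in(0,1)$ and $C'$, both independent of $y_0$ and the latter independent of $m$, such that $b_m(t_m)\le C'(1+R^2)$. Hence $\PP(\tau_m<t_m)\le C'(1+R^2)/m^2$. Choose $m$ large and $t_0=t_m$.

\emph{Proof of (2).} Since $G$ is skew-symmetric on $\el^2$, It\^o's formula gives
\[
d\|\bn\|^2=-2\big(\|\nabla\bn\|^2+\langle f(\bn),\bn\rangle\big)dt\le C\|\bn\|^2dt .
\]
So $\|\bn\|$ is bounded on bounded subintervals of $[0,\tau)$. Now use \eqref{blow} and $|y|_1\le\|\nabla\bv\|+\|\Delta\bn\|+\|\bn\|$.

\emph{Proof of (3).} Let $d=2$ and $T>0$. By \eqref{Ito} and \eqref{coercive}, the inequality \eqref{energy} holds for $y$. Apply Lemma \ref{lem-Gronwall} with $\sigma=\tau_m\wedge T$ and let $m\to\infty$. It follows that $\sup_{t<\tau\wedge T}|y|$ and $\int_0^{\tau\wedge T}|y|_1^2dt$ are almost surely finite. Hence so is $\int_0^{\tau\wedge T}\rho(y)\,dt$.

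By \eqref{F-3}, \eqref{F-2} and Young's inequality, $|\bF(y)|\,|y|_2\le|y|_2^2+C\rho(y)|y|_1^2$. Therefore \eqref{Ito} with $s=1$ shows that $X=1+|y|_1^2$ satisfies
\[
dX\le C\rho(y)X\,dt+dM .
\]
A second application of Lemma \ref{lem-Gronwall} shows that $X\exp(-C\int_0^t\rho(y)\,dr)$, and hence $X$, is almost surely bounded on $[0,\tau\wedge T)$. By \eqref{blow}, $\tau>T$ almost surely.
\end{proof}

\begin{Rem}\label{rem-h}
In \cite[Section 4]{BHR} only $h\in\h^2$ is assumed. The condition $\partial_\nu h=0$ is, however, necessary for local strong solutions to exist for all initial data.

Indeed, let $h\in\h^2$, let $(y,\tau)$ be a local strong solution, and put $\sigma=\tau_m\wedge\inf\{t:|y|_1\ge m\}$. It\^o's formula for $|\pi_ly|_1^2$ gives
\[
\E\int_0^\sigma\|\pi_l\bG(y)\|_{\HS(\rK,H_1)}^2dt\le\E|y(\sigma)|_1^2+2\,\E\int_0^\sigma|\bA y+\bF(y)|\,|y|_2\,dt .
\]
The right-hand side is finite by \eqref{strong-int} and Lemma \ref{lem-strong}, whose proof does not use $\partial_\nu h=0$. Letting $l\to\infty$ and then $m\to\infty$, we find that $\bn(t)\times h\in D(\rA_1)$ for almost every $t<\tau$. For such $t$ we have $\bn(t)\times\partial_\nu h=0$ on $\partial\MO$, and by continuity $\bn_0\times\partial_\nu h=0$. Letting $\bn_0$ range over the constant vectors gives $\partial_\nu h=0$.
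\end{Rem}

\end{document}
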